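# Configurational entropy and effective temperature in the activated regime of mean-field glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crisanti and Ritort proposed that the effective temperature of a glass aging by activated jumps is fixed by the slope of its configurational entropy. We prove relations of this form in two microscopic models, at times exponential in the size $N$, for a random probe with the same covariance as the energy. In the random energy model with single-spin-flip Metropolis dynamics, the fluctuation-dissipation plot at fixed probe strength is a straight line with exactly the predicted slope. In the spherical $p$-spin model with Langevin dynamics, the prediction holds for the mean slope of the slow branch in linear response, at every temperature in the glassy range and all times $t\gg N$. Neither result assumes separated time scales or uniform sampling of basins.

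## 1. The activated aging state

After a deep quench to a temperature $T=1/\beta$, a glass vibrates for long periods inside one basin and occasionally jumps to another. Crisanti and Ritort [1], following Nieuwenhuizen [2] and Franz and Virasoro [3], proposed that these jumps respond to a field at a temperature given by
$$\frac1{T_{\rm eff}}=S_c'(f^*).\tag1$$
Here $e^{NS_c(f)}$ counts the basins of free energy $Nf$, and $f^*$ is the level reached at the time of measurement. The left side is minus the slope of the slow branch of the fluctuation-dissipation (FD) plot of integrated response against correlation.

Their argument assumes separated time scales, uniform sampling of basins and $T\ll T_{\rm eff}$. It is supported by simulations of the random orthogonal model [4]. Analytical results fall into three groups.

- *Mean-field times.* The Cugliandolo–Kurchan solution of the spherical $p$-spin model satisfies (1) [5,6], but at a single free energy, the threshold. The underlying equations are established for times independent of $N$ [7], when no jumps occur.
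- *Trap models.* Here the jumps are postulated. Linear response gives curved FD plots [8,9], so (1) is not a general pointwise law. Ritort [10] and Sollich [9] found nevertheless that the plot ends at a height equal to the logarithmic slope of the density of traps.
- *Microscopic activated dynamics.* Černý and Wassmer [11] and Gayrard [12] proved trap-like aging for Metropolis dynamics of the random energy model (REM), without treating the response. In the $p$-spin model even the nature of the jumps is debated [13].

We know of no published derivation of (1) from microscopic dynamics at activated times. Theorem 1 gives the full straight line for the REM. Theorem 2 gives the mean slope for the $p$-spin model, whose basins have internal entropy. Theorem 3 bounds the deviation from a straight line in that model.

We use random probes, in the spirit of [14]. Write $H(x)=J\cdot\phi(x)$, where $J$ is a standard Gaussian vector and $|\phi(x)|^2=N$. Let $V$ be an independent copy of $H$. At the waiting time $t_w$ the energy becomes $H_h=H-hV$. Define
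$$\chi_h(t,t_w)=\frac{\mathbb E\,V(x_t)}{Nh},\qquad C_h(t,t_w)=\frac{\mathbb E\,\phi(x_t)\cdot\phi(x_{t_w})}{N}.\tag2$$
The average is over disorder and noise, and both quantities refer to the perturbed runs. As $h\to0$ at fixed $N$ they become the linear response $\chi$ and the autocorrelation $C$ of the probe. Throughout, $K$ denotes constants independent of $N$.

Two facts are common to both models. First, $W=V+hH$ is independent of $H_h$, and
$$\sigma^2V=W-hH_h,\qquad \sigma^2=1+h^2.\tag3$$
Second, a reversible process changes slowly at late times.

**Lemma 1.** *Let $u_t$ be the density of a reversible Markov process with respect to its equilibrium law $\pi$. If $u_0\le e^M$ with $M\ge1$, then $\|\partial_tu_t\|_{L^1(\pi)}\le 3M/t$.*

*Proof.* For $1<r\le2$ the semigroup extends to an analytic family of contractions of $L^r(\pi)$ in the sector $|\arg t|<\pi(1-1/r)$ [15]. Take $r=1+1/M$, so that $\|u_0\|_r\le3$. The sector contains the open disc of radius $t/M$ about $t$, and Cauchy's estimate gives the claim. ∎

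## 2. A solvable case: the random energy model

Here $x\in\{-1,1\}^N$ and the energies are independent, with variance $N$. Each spin flips at rate $\min(1,e^{-\beta\Delta H})$, and $x_0$ is uniform. Thus $C_h=\mathbb P(x_t=x_{t_w})$. Basins have no extensive internal entropy, so the configurational entropy in the field is $S_c(f)=\log2-f^2/2\sigma^2$.

**Theorem 1.** *Fix $h\ne0$ and $0<a<\min(\beta,\sqrt{2\log2})$. Let $t\ge t_w$ both be of the form $e^{\beta aN+o(N)}$. Then $H_h(x_{t_w})/N\to f^*=-a$ in probability, and*
$$\chi_h(t,t_w)=S_c'(f^*)\,[1-C_h(t,t_w)]+o(1).\tag4$$
*Among these times there are sequences $t$ with $C_h\to0$, so the whole line is traced out.*

The effective temperature is therefore $T_{\rm eff}\sim\sigma^2N/(T\log t_w)$. The proof rests on the following lemma. Its part (c) establishes the uniform sampling assumed in [1], to exponential accuracy.

**Lemma 2.** *Let $U$ have independent centred Gaussian values of variance $\sigma^2N$, with $\sigma\ge1$, and put $j(b)=b^2/2\sigma^2$. Let $0<\eta<b<\min(\beta,\sqrt{2\log2})$ and $\tau=e^{\beta bN+o(N)}$. There is a set $\mathcal R$ of landscapes, of probability tending to one, with the following property. Start the chain at any site $x$ and condition on any value of $U(x)$. Uniformly in these choices, each event below, intersected with $\mathcal R$, has exponentially small probability.*

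- *(a) $x_\tau\ne x$ and $|U(x_\tau)/N+b|>\eta$.*
- *(b) $x_\tau=x$ and $U(x)\ge-(b-\eta)N$.*
- *(c) $x_\tau\in B\setminus\{x\}$, where $B$ has at most $2^Ne^{-N(j(b)+\eta)}$ sites and may depend on anything except the thermal noise.*

*Proof.* Following [11], let $Y$ be the chain accelerated by the factor $\max(1,e^{-\beta U(y)})$ at each site $y$. It is reversible for $\nu(y)=\min(1,e^{-\beta U(y)})/Z$. By [11, Proposition 3.1], whose proof applies at every $\beta$, its spectral gap is at least $N^{-K}$ with probability tending to one.

Choose $\epsilon>0$ small. On $\mathcal R$ we require this gap bound, $Z\ge2^N/3$, $\max|U|\le KN$, and the following.

1. Connected sets of sites with $U<-\epsilon N$ have at most $K_\epsilon$ elements.
2. The set $A$ of sites with $U\le-(b+2\epsilon)N$ and no neighbour below $-\epsilon N$ has at least $2^Ne^{-Nj(b+3\epsilon)}$ elements.
3. For $\Lambda_1=\{U\ge-(b-\eta)N\}$ one has $\sum_{\Lambda_1}e^{-\beta U}\le2^Ne^{N[\beta(b-\eta)-j(b-\eta)+\epsilon]}$.

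Each holds with probability tending to one. For the first, use a union bound over the at most $2^N(kN)^k$ connected sets of size $k$. For the second, the number of deep sites is binomial with exponentially large mean, and a vanishing fraction of them have a neighbour below $-\epsilon N$. The third is Markov's inequality.

In the rest of the proof we discard events of exponentially small probability.

*Duration.* For $s\ge s_0=N^{K+2}$, the gap bound puts the law of $Y_s$ between $\nu/2$ and $2\nu$, from any starting site. Hence $Y$ reaches $A$ before time $s_1-1$, where $s_1=e^{Nj(b+4\epsilon)}$. The physical exit rate from a site of $A$ is at most $Ne^{-\beta(b+\epsilon)N}$, so the chain then waits longer than $2\tau$. The physical interval $[0,2\tau]$ is thus covered by the accelerated interval $[0,s_1]$.

*Depth.* An edge with an endpoint above $-\epsilon N$ has accelerated rate at most $e^{\beta\epsilon N}$. Between jumps along such edges, $Y$ visits at most $K_\epsilon$ sites. By Markov's inequality, the sites visited up to a time $s\ge1$, together with their neighbours, number at most $se^{2\beta\epsilon N}$.

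Generate the energies in the order in which the chain needs them. They are independent, so one of the first $n$ lies below $-b'N$ with probability at most $ne^{-Nj(b')}$. Apart from $x$, the chain therefore meets no site below $-bN/2$ before $s_0$, and none below $-b_\epsilon N$ before $s_1$. Here $j(b_\epsilon)=j(b+4\epsilon)+3\beta\epsilon$, so $b_\epsilon\to b$ as $\epsilon\to0$.

*Occupation.* Let $\Lambda$ be $\Lambda_1$ or $\Lambda_2=(B\setminus\{x\})\cap\{U\ge-b_\epsilon N\}$. The physical time spent in $\Lambda$ before $s_0$ is at most $s_0e^{\beta N\max(b-\eta,\,b/2)}$. Between $s_0$ and $s_1$ its mean is at most
$$\frac{2s_1}{Z}\sum_{y\in\Lambda}e^{-\beta U(y)}.\tag5$$
As $\epsilon\to0$, our bounds on the exponential rate of (5) tend to $j(b)+\beta(b-\eta)-j(b-\eta)$ for $\Lambda_1$, and to $\beta b-\eta$ for $\Lambda_2$. Both are below $\beta b$, because $\beta b-j(b)$ increases on $[0,\beta]$.

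Consequently $\psi(t)=\mathbb P(\mathcal R,\ x_t\in\Lambda)$ has an exponentially small average over $[\tau,2\tau]$. Lemma 1 gives $|\psi'|\le KN/\tau$ there, so $\psi(\tau)$ itself is exponentially small. Together with the depth bound, this proves (a)–(c). ∎

*Proof of Theorem 1.* Write $x_w=x_{t_w}$. Apply Lemma 2 with $U=H$ and $b=a$. Since $H(x_0)=o(N)$, parts (a) and (b) give $x_w\ne x_0$ and $H(x_w)/N\to-a$. Also $V(x_w)$ is Gaussian of variance $N$, so $H_h(x_w)/N\to-a$.

Part (c) lets us replace the random site $x_w$ by a fixed one. Let $\mathcal E_x$ be an event concerning the landscapes and a run in $H_h$ started at $x$. Suppose that $\mathbb P(\mathcal E_x\mid H(x),V(x))\le e^{-2\delta N}$ uniformly. The set
$$B=\{x:\ H(x)\le-(a-\epsilon)N,\ \ \mathbb P(\mathcal E_x\mid H,V)>e^{-\delta N}\}$$
has mean size at most $2^Ne^{-N[(a-\epsilon)^2/2+\delta]}$. For small $\epsilon$, Markov's inequality and (c) give $\mathbb P(x_w\in B)\to0$. Hence $\mathbb P(\mathcal E_{x_w})\to0$.

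Pass to a subsequence on which $N^{-1}\log(t-t_w)\to\beta b$, with $b\in[-\infty,a]$.

Suppose $b<a$. By the preceding argument, for any $\epsilon>0$ no neighbour of $x_w$ has $H_h<-\epsilon N$, with probability tending to one. The exit rate is then too small for a jump, and $x_t=x_w$.

Suppose $b=a$. For a run from a fixed $x$, the values $W(y)$ with $y\ne x$ are independent of the run and of $(H(x),V(x))$. Combine this with Lemma 2(a) for $U=H_h$. On $\mathcal R$, it is exponentially unlikely that the run ends at some $y\ne x$ with $|W(y)|>\eta N$ or $|H_h(y)/N+a|>\eta$. This conclusion transfers to the starting site $x_w$.

In both cases (3) gives
$$\frac{V(x_t)}{Nh}-\frac a{\sigma^2}\,\mathbf 1\{x_t\ne x_w\}\to0$$
in probability. Since $\max|V|/N$ is bounded in $L^2$, we may average, and (4) follows.

Finally, for $b$ slightly above $a$, Lemma 2(b) transfers in the same way and gives $C_h\to0$. Let $b\downarrow a$ slowly with $N$. As $C_h$ is continuous in $t$, it takes all intermediate values. ∎

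Theorem 1 is compatible with the curved plots of [8,9]. Those concern $h\to0$ first, whereas here $N\to\infty$ first.

## 3. The basins of the spherical $p$-spin glass

Write $(x,y)=x\cdot y/N$, $\|x\|^2=(x,x)$ and $\mathrm{tr}=\mathrm{Tr}/N$. For $p\ge3$ take $\phi(x)=N^{-(p-1)/2}x^{\otimes p}$. The covariance of $H$ is then $N\xi((x,y))$, with $\xi(c)=c^p$.

Let $U=H_h$ with $|h|\le1$. Langevin dynamics on the sphere $\|x\|=1$ has generator $L=T\Delta_S-\nabla_SU\cdot\nabla_S$ and semigroup $P_s$. Its drift is
$$Lx=-\mu x-\nabla U,\qquad \mu=T(1-1/N)-pe,\qquad e=U(x)/N.$$
Gradients without a subscript are Euclidean.

We assume $0<T<T_d$, where $T_d^2=p(p-2)^{p-2}/(p-1)^{p-1}$. Consider the equation
$$-pe=\frac{Tq}{1-q}+\beta\sigma^2p(1-q^{p-1}).\tag6$$
The derivative of the right side has the sign of $1-\sigma^2\zeta^2\xi''(q)$, where $\zeta=\beta(1-q)$. For $T<T_d$ the right side rises, falls to its global minimum at some $q_{th}>1-2/p$, and then increases to infinity.

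So (6) is solvable exactly when $e$ is at most a threshold $e_{th}$. Let $q(e)\ge q_{th}$ be its largest root, and set $q(e)=q_{th}$ for $e>e_{th}$. This function is continuous.

The variable $\kappa=1+\sup_{\|x\|\le1}(|H|+|V|)/N$ has bounded moments and is at most $K$ with probability tending to one. By polarization, the $j$-th derivatives of $H$ and $V$ have operator norm at most $K\kappa N^{1-j/2}$ on $\|x\|\le4$. These bounds are standard [16].

Let $\omega$ consist of $H$, $V$ and possibly other data. Call a random configuration $x$ *quiet* if its conditional density $u$ given $\omega$, relative to the Gibbs law, satisfies $\mathbb E|\nabla_S\log u(x)|^2=o(N)$. This is local stationarity in the sense of [17].

**Lemma 3.** *After a time $t\ge2$ from any starting point, $\mathbb E|\nabla_S\log u_t|^2\le KN^2/t$. In particular $x_t$ is quiet whenever $t/N\to\infty$.*

*Proof.* Conjugation by $e^{-\beta U/2}$ turns $L$ into $T\Delta_S$ plus a potential bounded by $K\kappa^2N$. By the Li–Yau Harnack inequality [18], the free heat kernel at time 1, relative to the uniform law, lies between $e^{-KN}$ and $e^{KN}$. Thus $|\log u_t|\le M=K\kappa^2N$ at $t=1$, and at later times by the maximum principle. Lemma 1 gives
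$$T\int|\nabla_S\log u_t|^2u_t\,d\pi=-\int\partial_tu_t\,\log u_t\,d\pi\le\frac{3M^2}{t-1}.\qquad∎$$

Define the *centre* of $x$ as its mean position after a time $\ell$, namely $m=m_\ell(x)=P_\ell x$. The sign $\simeq$ means that the difference vanishes in probability as $N\to\infty$ and then $\ell\to\infty$. For $X=U,V$ put $\gamma_U=\sigma^2$ and $\gamma_V=-h$.

**Proposition.** *If $x$ is quiet, then $e\le e_{th}+o(1)$ in probability. With $q=q(e)$, and for any vector $v(\omega)$ with $\|v\|\le1$,*
$$(x,m)\simeq\|m\|^2\simeq q,\qquad (v,x-m)\simeq0,\tag7$$
$$X(x)/N\simeq X(m)/N-\gamma_X\beta\,[1-q^p-pq^{p-1}(1-q)],\tag8$$
$$\|\nabla U(m)+\lambda m\|\simeq0,\qquad\lambda=1/\zeta+\sigma^2\xi''(q)\zeta.\tag9$$

These are the Thouless–Anderson–Palmer (TAP) equations [19]. Their dynamical meaning was studied for specially prepared initial states in [20,21]. At activated times the joint law of position and disorder is unknown, so we need estimates that hold along all paths. The idea of controlling Hessians uniformly over the sphere comes from Subag [22].

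*Proof.*

*Step 1: traces.* Let $X_1,\dots,X_n\in\{H,V\}$. With probability tending to one, uniformly over $\|z_i\|\le4$,
$$\mathrm{tr}\prod_{i=1}^n\nabla^2X_i(z_i)=\sum_{\text{non-crossing pairings}}\ \prod_{\{i,k\}}\delta_{X_iX_k}\,\xi''((z_i,z_k))+o(1).\tag{10}$$
For fixed points, the Hessians restricted to the orthogonal complement of the $z_i$ are correlated GOE matrices. Then (10) is Voiculescu's moment formula [23].

On $\{\kappa\le K\}$ the trace is $O(1/N)$-Lipschitz in the couplings, since a change $\delta J$ moves each Hessian by at most $K|\delta J|/\sqrt N$ in Hilbert–Schmidt norm. Gaussian concentration for a Lipschitz extension bounds the probability of an error $\epsilon$ on this set by $2e^{-N^2\epsilon^2/K}$. The trace is also $O(1)$-Lipschitz in the $z_i$. A union bound over a net of $e^{O(N)}$ points gives uniformity. From now on we work where (10) and $\kappa\le K$ hold.

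*Step 2: stationarity.* Call $g(\omega,x)$ a *scalar* if it is bounded and $|\nabla_Sg|=O(N^{-1/2})$. The spherical Hessian of $U$ is bounded. The Bakry–Émery estimates [18] then show that $P_s$ increases Lipschitz constants by at most $e^{Ks}$, and that $g(x_s)$ has conditional variance $O(1/N)$.

Let $F,G$ be vector fields with bounded norms and bounded tangential derivatives $DF,DG$. Integration by parts gives
$$\mathbb E\,g\,(F,LG)=-T\,\mathbb E\,g\,\mathrm{tr}(DF^{\mathsf T}DG)+o(1).\tag{11}$$
Indeed, the term containing $\nabla_Sg$ is $O(1/N)$, and the term containing $\nabla_S\log u$ vanishes by quietness.

If two scalars have asymptotically equal averages against every scalar weight, they differ by $o(1)$ in $L^2$: use their difference as the weight. We call this *testing*.

For scalars $g_1,g$, integration by parts also gives $\mathbb E\,g_1LP_sg=o(1)$. Integrating in $s$ and testing shows that scalars are conserved: $g(x_s)=g(x)+o(1)$. This applies to $\mu$ and to $c(s)=(x,m_s)$. Moreover (11) is symmetric in $F$ and $G$, so $\mathbb E\,g\,(m_r,m_s)$ depends asymptotically only on $r+s$. Hence
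$$(x_r,x_s)=c(|r-s|)+o(1),\qquad(m_r,m_s)=c(r+s)+o(1).\tag{12}$$

*Step 3: the plateau.* Let $\dot\Gamma_s=-[\mu(x_s)+\nabla^2U(x_s)]\Gamma_s$ with $\Gamma_0=1$. The Jacobian $\mathcal J_s$ of the stochastic flow obeys the same equation with the additional terms
$$-x\,\nabla\mu^{\mathsf T}\mathcal J\,ds-\frac{\sqrt{2T}}N\left[(x\cdot dB)\,\mathcal J+x\,dB^{\mathsf T}\mathcal J\right].$$
The matrix $x\nabla\mu^{\mathsf T}$ has rank one and bounded norm. The noise has quadratic variation $O(\|\mathcal J\|_{HS}^2/N)\,ds$. Gronwall's inequality gives $\mathbb E\|\mathcal J_s-\Gamma_s\|_{HS}^2=O(1)$. Inside normalized traces we may therefore replace $Dm_s$ by the noise average of $\Gamma_s$.

Expand $\Gamma_s$ in its uniformly convergent time-ordered series, and use (10) and (12). Each pair splits a non-crossing pairing into two independent ones. It follows that $\mathrm{tr}\,\Gamma_s=R(s)+o(1)$, where $R(0)=1$ and
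$$R'(s)=-\mu R(s)+\sigma^2\int_0^s\xi''(c(r))R(r)R(s-r)\,dr.\tag{13}$$
In the same way, uniformly in $z$,
$$\mathrm{tr}[\nabla^2X(z)\Gamma_s]=-\gamma_X\int_0^s\xi''((z,x_r))R(r)R(s-r)\,dr+o(1).\tag{14}$$
The series defining $R(s)$ is Lipschitz in $(\mu,c)$, so $R(s)$ is a scalar. Testing (11) with $F=x$ and $G=m_s$ gives
$$c(s)=1-T\rho(s)+o(1),\qquad\rho(s)=\int_0^sR.\tag{15}$$

The functions $c$ are uniformly Lipschitz. Consider any limit point of $(e,c)$. By (12), $c(2s)=\lim\|m_s\|^2\ge0$, so the series gives $R>0$. Thus $c$ decreases strictly to some $q\ge0$, and $\rho(\infty)=\beta(1-q)$. Integrating (13),
$$\begin{aligned}0<R(s)&=1-\mu\rho(s)+\sigma^2\int_0^s\xi''(c(r))R(r)\rho(s-r)\,dr\\&\le1-\rho(s)\big[\mu-\beta\sigma^2\big(\xi'(1)-\xi'(c(s))\big)\big].\end{aligned}$$
As $s\to\infty$ the two expressions on the right have the same limit. It is zero because $R$ is integrable. Hence
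$$\mu=1/\zeta+\beta\sigma^2[\xi'(1)-\xi'(q)],\tag{16}$$
which is (6). The strict inequality at finite $s$ excludes roots in $(q,1)$. Therefore $e\le e_{th}$ and $q=q(e)$.

The convergence $c(s)\downarrow q(e)$ is uniform over the compact set of limit points, by Dini's theorem. With (12) this proves the first part of (7). It also shows that $\|m_s-m_\ell\|$ is asymptotically small when $s$ and $\ell$ are both large.

*Step 4: the centre is frozen.* The derivative $\partial_\ell m_\ell=P_\ell Lx$ is uniformly continuous in $\ell$, because $Lx$ is Lipschitz. Since $\|m_{\ell+\delta}-m_\ell\|\simeq0$ for every $\delta$, we get $\|Lm\|\simeq0$. Then (11) with $F=G=m$ gives $\mathbb E\,\mathrm{tr}(Dm^{\mathsf T}Dm)\simeq0$.

Call $z=Z(\omega,m)$ *frozen* if $Z$ is bounded and Lipschitz in $m$, uniformly in $N$ and $\ell$. Then $Dz$ is negligible in (11) by Cauchy–Schwarz, with an error that depends on the weight only through its supremum. Testing gives $(z,Lm_s)\simeq0$ for each $s$. Take $s=0$, or integrate over $s$, to obtain
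$$(z,\nabla U(x)+\mu x)\simeq0,\qquad(z,x_r)\simeq(z,x)\simeq(z,m).\tag{17}$$
This completes (7).

*Step 5: the TAP equations.* Let $z$ be frozen with $\|z\|\le2$. Put $y=x-m$, $\alpha=(z,m)$ and $F=\nabla X(z+\theta y)$, with $0\le\theta\le1$. Up to negligible terms, $DF=\theta\nabla^2X(z+\theta y)$. Also
$$(z+\theta y,x_r)\simeq\alpha+\theta\big(c(r)-\|m\|^2\big).$$
Use $x-m_{s_*}=-\int_0^{s_*}Lm_s\,ds$ in (11), insert (14), and test. The result is
$$(F,x-m_{s_*})\simeq-T\gamma_X\theta\int_0^{s_*}\!ds\int_0^s\!dr\ \xi''\big(\alpha+\theta(c(r)-q)\big)R(r)R(s-r).$$
Let $s_*\to\infty$ and use $TR\,dr=-dc$:
$$(F,y)\simeq-\gamma_X\zeta\,[\xi'(\alpha+\theta(1-q))-\xi'(\alpha)].$$
The left side is $\partial_\theta X(z+\theta y)/N$. Integration over $\theta$ yields
$$\frac{X(z+y)-X(z)}N\simeq-\gamma_X\beta\,[\xi(\alpha+1-q)-\xi(\alpha)-(1-q)\xi'(\alpha)].\tag{18}$$
For $z=m$ this is (8).

Now take $X=U$ and $z=m+\epsilon w$, with $w$ frozen. Both sides of (18) are polynomials in $\epsilon$ of degree at most $p$. Their linear coefficients give
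$$(w,\nabla U(x)-\nabla U(m))\simeq-\beta\sigma^2[\xi'(1)-\xi'(q)-(1-q)\xi''(q)]\,(w,m).$$
By (16) and (17), this says that $(w,\nabla U(m)+\lambda m)\simeq0$. The choices $w=m$ and $w=\nabla U(m)$ prove (9). ∎

## 4. The one-step scenario below the threshold

Set $h=0$. By (9), the normalized centre $m/\|m\|$ is an approximate critical point of $H$ on the sphere. By homogeneity its energy per spin is
$$E=-\frac1{p\eta}-(p-1)\eta,\qquad\eta=\zeta q^{p/2-1}\le\frac1{\sqrt{p(p-1)}}.$$
The basin has the TAP free energy [19]
$$f=q^{p/2}E-\frac T2\log(1-q)-\frac\beta2[1-q^p-pq^{p-1}(1-q)].$$
Thus $q$, $E$ and $f$ are functions of the instantaneous energy $e$.

The number of minima with energy $E$ below $E_{th}=-2\sqrt{(p-1)/p}$ has exponential rate
$$\Sigma(E)=\frac12\log(p-1)-\frac{(p-2)E^2}{4(p-1)}-\frac p{2(p-1)}\int_E^{E_{th}}\sqrt{v^2-E_{th}^2}\,dv.$$
This holds on average [24], and for typical samples above the ground state [25]. The configurational entropy is $S_c(f)=\Sigma(E)$.

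Substitution gives $\Sigma'(E)=1/(p\eta)-\eta$. The expression for $f$ is stationary in $q$, so $df=q^{p/2}dE$. Using (6), we obtain
$$q^pS_c'(f)=\frac{Tq}{p(1-q)}-\beta(1-q)q^{p-1}=-e-\beta(1-q^p).\tag{19}$$
This static identity is familiar from replica theory [6]. We now identify its terms with dynamical responses.

The energy at activated times is not assumed to be self-averaging. We therefore allow runs to be selected by a smooth weight $g(e_t)$, where $e_t=H(x_t)/N$ and $g,g'$ are bounded. Let $C^g$ and $\chi^g$ be the $h\to0$ correlation and response with this weight inserted in (2).

**Theorem 2.** *Let $p\ge3$ and $0<T<T_d$, and start from the uniform law. For every sequence of times with $t/N\to\infty$,*
$$C^g(t,t-\ell)\simeq\mathbb E[g\,q^p],\qquad\chi^g(t,t-\ell)\simeq\beta\,\mathbb E[g\,(1-q^p)],\tag{20}$$
$$\chi^g(t,0)-\chi^g(t,t-\ell)\simeq\mathbb E[g\,q^pS_c'(f)].\tag{21}$$
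*Here $g$, $q$ and $f$ are evaluated at $e_t$.*

Equation (20) locates the knee of the FD plot drawn at fixed $t$. Equation (21) gives all the response accumulated beyond it. If $g\ge0$ and $\mathbb Eg$ stays bounded away from zero, the chord from the knee to the point $(0,\chi^g(t,0))$ defines a temperature
$$\frac1{\overline T_{\rm eff}}:=\frac{\chi^g(t,0)-\chi^g(t,t-\ell)}{C^g(t,t-\ell)}\simeq\frac{\mathbb E[g\,q^pS_c'(f)]}{\mathbb E[g\,q^p]}.\tag{22}$$
As the selection narrows around a level $f^*$, the right side tends to $S_c'(f^*)$. So the slow branch has the mean slope (1) whatever its shape. If it is a straight line down to $C=0$, (1) is its slope.

*Proof.* We begin with the estimate of Cugliandolo, Dean and Kurchan [26]. Put $\Phi=P_{t-s}(gV)$. First-order perturbation of the generator and integration by parts give
$$-\partial_s\chi^g=\frac1N\mathbb E[\nabla_SV\cdot\nabla_S\Phi],$$
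$$\partial_sC^g=\frac1N\mathbb E[L(V\Phi)-VL\Phi]=\frac TN\mathbb E[\nabla_SV\cdot\nabla_S\Phi-\Phi\,\nabla_SV\cdot\nabla_S\log u_s],$$
where the integrands are evaluated at $x_s$.

The average of $\Phi\nabla_SV$ over $V$ has Euclidean length at most $p\sqrt N\sup|g|$. Lemma 3 then yields $|\partial_sC^g+T\partial_s\chi^g|\le K\sqrt{N/s}$. Therefore
$$T\chi^g(t,t-\ell)=\mathbb Eg-C^g(t,t-\ell)+o(1).$$
Scalars are conserved, so $(x_{t-\ell},x_t)$ equals $c(\ell)$ evaluated at $x_t$, up to $o(1)$. Now (7) gives (20).

A probe present from time zero only replaces $J$ by $J-hJ'$, where $J'$ are the couplings of $V$. Let $p_t^J$ be the law of $x_t$. At fixed $N$ and $t$, Girsanov's formula shows that it is differentiable in $J$, with derivatives uniformly bounded in total variation. Average over $J'$ and integrate by parts in $J$:
$$\chi^g(t,0)=-\frac1N\sum_i\mathbb E\int g\,\phi_i\,\partial_{J_i}p_t^J=-\mathbb E[g\,e_t]+\frac{\mathbb Eg'}N.\tag{23}$$
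Subtracting (20) and using (19) proves (21). The moment bounds on $\kappa$ justify taking averages. ∎

Integration by parts over the couplings is a standard device in mean-field dynamics [5,27]. What matters here is that (23) is exact at every $N$ and $t$, and that the Proposition has no upper limit on time.

Three features of Theorem 2 bear on the scenario of [1].

- *Sampling.* The proof does not use how basins are chosen. Uniform sampling is therefore unnecessary for (22), and so is $T\ll T_{\rm eff}$.
- *Thermal history.* Only the last stretch of the evolution, of duration much larger than $N$, needs to be isothermal. Any earlier schedule of positive temperatures is allowed.
- *End points.* At the threshold, (19) gives the Cugliandolo–Kurchan ratio $T/\overline T_{\rm eff}=(p-2)(1-q)/q$. In equilibrium above the Kauzmann temperature, $e=-\beta$ and $\overline T_{\rm eff}=T$. The theorem covers the whole activated descent between them.

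We finally return to a finite probe switched on at $t_w$. Let $x_w=x_{t_w}$ and $c=(x_t,x_w)$. Let $e_w,e_t$ be the values of $H_h/N$ at the two times. Evaluate the zero-field functions $q,f$ and the weight $g$ at $e_w$, and take $g\ge0$ with compact support below $e_{th}$.

Say that a run has *stayed* if $c>q/2$, and has *left* otherwise. Let $m_w$ be the centre of $x_w$ for $H$, and $m_t$ that of $x_t$ for $H_h$. Let $x_t'$ be a second continuation from $x_w$ with independent noise. Put
$$Q=\mathbb E[g\,(x_t,x_t')^p;\ \text{both left}],\qquad\mathcal D=\mathbb E[g\,\|m_t-m_w\|^2;\ \text{stayed}]+\mathbb E[g\,|e_t-e_w|].$$

**Theorem 3.** *Let $t_w/N\to\infty$, $(t-t_w)/N\to\infty$ and $0<h\le1$. Up to terms that vanish as $N\to\infty$ and then $\ell\to\infty$,*
$$\left|\,\mathbb E\,g\left[\frac{V(x_t)}{Nh}-\beta(1-q^p)-S_c'(f)\,(q^p-c^p)\right]\right|\le K\left(h+\frac{\mathcal D+\sqrt Q}h\right),\tag{24}$$
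*where $K$ depends only on $p$, $T$ and $g$.*

*Proof. Runs that left.* Put $v=\mathbb E[\phi(x_t)\mathbf 1_{\rm left}\mid H_h,x_w]/\sqrt N$. Then $\mathbb E\,g|v|^2=Q$, and Cauchy–Schwarz gives $|\mathbb E[g\,c^p;\text{left}]|\le K\sqrt Q$.

Write $W=\sigma J''\cdot\phi$, with $J''$ standard Gaussian and independent of $H_h$. Compare the law of $(H_h,J'',x_w)$ with the law in which $x_w$ is uniform and independent of the rest. By the density bound in the proof of Lemma 3, the relative entropy is at most $KN$. Under the second law, $\exp(\theta gJ''\cdot v-\theta^2g^2|v|^2/2)$ has mean one for every real $\theta$. The entropy inequality gives
$$\theta\,\mathbb E[gJ''\cdot v]\le KN+K\theta^2Q.$$
Optimizing over $\theta$, we get $|\mathbb E[gW(x_t);\text{left}]|\le KN\sqrt Q$. By (3) and (19), these runs contribute at most $K(h^2+\mathcal D+\sqrt Q/h)$ to (24).

*Runs that stayed.* Put $\delta=m_t-m_w$ and $\varepsilon=\|\delta\|^2+h^2+|e_t-e_w|$. By Lemma 3, $x_w$ is quiet for $H$, and $x_t$ is quiet for $H_h$ given $x_w$. So (7) gives $c\simeq q+O(\|\delta\|)$. The root of (6) is simple on the support of $g$, so the values of $q$ and $\lambda$ at the two times differ by $O(\varepsilon)$. Subtracting the two equations (9) gives
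$$\|\mathcal A\delta-hG\|\le K\varepsilon+o(1),\qquad\mathcal A=\nabla^2H(m_w)+\lambda,\qquad G=\nabla V(m_w).$$

By (10), the spectrum of $\mathcal A$ is asymptotically a semicircle with centre $\lambda$ and radius $2\sqrt{\xi''(q)}$. On the support of $g$ its lower edge exceeds a constant $2\gamma>0$, and its inverse moment is $\zeta$. Let $\mathcal A^+$ invert $\mathcal A$ on eigenvalues above $\gamma$ and vanish on the remaining fraction, which tends to zero.

Given $H$ and $x_w$, the vector $G$ is Gaussian with covariance $\xi'(\|m_w\|^2)$ times the identity, plus a bounded rank-one term. Therefore
$$(G,\delta)\simeq(\mathcal A^+G,\mathcal A\delta)\simeq h\,\xi'(q)\zeta+O(\varepsilon).$$
Also $V(m_w)/N\simeq0$ by independence. Taylor expansion of $V(m_t)$ and (8) with $X=V$ now give
$$V(x_t)/N\simeq h\beta(1-q^p)+O(\varepsilon).$$
Since $\|\delta\|\le\varepsilon/h$, these runs contribute at most $K(h+\mathcal D/h)$. ∎

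The picture of basin hopping asserts that a surviving basin is displaced by $O(h)$, that the energy changes by $O(h^2)$ during the escape, and that independent jumps lead to orthogonal basins. In that case $\mathcal D=O(h^2)$ and $Q\to0$, and (24) is the one-step broken line with error $O(h)$. We have not proved these three properties at finite $p$. The straight line is thus unconditional for the REM, while for the $p$-spin model the unconditional result is the mean slope. Our method also uses a probe with the covariance of the energy, so the response to a magnetic field, which was the one simulated in [4], lies outside it.

## References

1. A. Crisanti and F. Ritort, arXiv:cond-mat/0009261.
2. Th. M. Nieuwenhuizen, Phys. Rev. Lett. **80**, 5580 (1998).
3. S. Franz and M. A. Virasoro, J. Phys. A **33**, 891 (2000).
4. A. Crisanti and F. Ritort, arXiv:cond-mat/9911226.
5. L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993).
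6. R. Monasson, Phys. Rev. Lett. **75**, 2847 (1995).
7. G. Ben Arous, A. Dembo and A. Guionnet, Probab. Theory Relat. Fields **136**, 619 (2006).
8. S. Fielding and P. Sollich, Phys. Rev. Lett. **88**, 050603 (2002).
9. P. Sollich, arXiv:cond-mat/0303637.
10. F. Ritort, arXiv:cond-mat/0303445.
11. J. Černý and T. Wassmer, arXiv:1502.04535.
12. V. Gayrard, arXiv:1602.06081.
13. X. Du, M. R. Carbone and M. Baity-Jesi, arXiv:2612.29154.
14. S. Franz, M. Mézard, G. Parisi and L. Peliti, Phys. Rev. Lett. **81**, 1758 (1998).
15. E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory* (Princeton, 1970), Ch. III.
16. G. Ben Arous, R. Gheissari and A. Jagannath, Commun. Math. Phys. **373**, 1011 (2020).
17. K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman and D. X. Wu, *Locally stationary distributions*, Proc. FOCS (2024).
18. D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).
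19. J. Kurchan, G. Parisi and M. A. Virasoro, J. Phys. I France **3**, 1819 (1993); A. Crisanti and H.-J. Sommers, arXiv:cond-mat/9406051.
20. A. Barrat, R. Burioni and M. Mézard, arXiv:cond-mat/9511089; G. Biroli, arXiv:cond-mat/9909415.
21. A. Dembo and E. Subag, J. Stat. Phys. **181**, 465 (2020).
22. E. Subag, Commun. Pure Appl. Math. **74**, 1021 (2021).
23. G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices* (Cambridge, 2010), Sec. 5.4.
24. A. Auffinger, G. Ben Arous and J. Černý, Commun. Pure Appl. Math. **66**, 165 (2013).
25. E. Subag, Ann. Probab. **45**, 3385 (2017).
26. L. F. Cugliandolo, D. S. Dean and J. Kurchan, Phys. Rev. Lett. **79**, 2168 (1997).
27. P. Contucci, F. Corberi, J. Kurchan and E. Mingione, arXiv:2012.03922.
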